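# A short proof of quantum rigidity for Riemannian manifolds and non-branching geodesic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu proved that an isometric action of a compact quantum group on a compact connected Riemannian manifold of negative curvature is classical. We give a proof in three short lemmas, using the triangle inequality, the spectral theorem and the Krein–Milman theorem. The only geometric input is that shortest paths exist and do not branch. The proof therefore needs no curvature hypothesis and no smooth structure.

## 1. Introduction

A *segment* in a metric space $(X,d)$ is an isometric map $[0,r]\to X$. The space is *geodesic* if any two points are joined by a segment. It is *non-branching* if two segments $[0,r]\to X$ that agree on $[0,s]$ for some $s>0$ are equal. Segments with given endpoints need not be unique.

**Theorem.** *Every isometric action of a compact quantum group on a compact non-branching geodesic metric space $(X,d)$ is classical: it factors through the action of the ordinary isometry group of $(X,d)$.*

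A closed connected Riemannian manifold is geodesic by the Hopf–Rinow theorem. It is non-branching because segments solve the geodesic equation, whose solutions are determined by their initial data. This gives the following.

**Corollary.** *Every isometric action of a compact quantum group on the geodesic metric space of a closed connected Riemannian manifold is classical. In particular, this holds when the sectional curvature is negative.*

### Previous results

Isometric quantum actions were defined by Banica [2] for finite metric spaces and by Goswami [8] for compact ones.

The negatively curved case of the Corollary is the main theorem of Chirvasitu [5]. That proof develops a theory of quantum orbits and shows that actions with finite orbits are classical. It then proves that the orbits are finite, using closed geodesics, totally geodesic submanifolds and convexity in the universal cover.

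The strongest earlier result I know is due to Chirvasitu and Goswami [6], who removed the curvature hypothesis and also allowed a boundary. Their proof passes through smooth actions and builds on the rigidity theorems of Goswami and Joardar [10] and Goswami [9]. That line of argument proves that derivatives of all orders of the action commute, lifts the action to the orthonormal frame bundle, and lifts it again to a tubular neighbourhood in Euclidean space. The paper [9] also uses Brownian stopping times.

### What is new

The main contribution is the proof, all of which is in Section 3. It uses no result of [4, 5, 6, 9, 10]. It involves no orbits, derivatives, Laplacians or bundles, and it has no local-to-global step.

To my knowledge, the Theorem is also new for general non-branching spaces. It covers closed connected reversible Finsler manifolds and compact Alexandrov spaces with curvature bounded below. It also covers compact $\mathrm{RCD}(K,N)$ spaces with $1<N<\infty$, which are non-branching by Deng [7, Theorem 1.3].

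Section 4 is not needed for the Theorem or the Corollary. It recovers the finiteness of orbits from [5] and the boundary case of [6].

### Sources of ideas

Lemma 1 is the continuous form of a familiar relation for finite metric spaces and graphs [2, 12], and is close to the coupling theorem of [4]. The idea of considering states that send a point to a point, and then sliding along geodesics, comes from [5, Section 5]. There it gives an equality of measures below the injectivity radius. The key step here, equation (5), is an equality of *vectors*, valid at all distances. Lemma 3 is a standard kind of extreme-point argument; compare Anderson's work on extensions of states [1].

## 2. Definitions

Let $(A,\Delta)$ be a compact quantum group [13] with Haar state $h$. An *action* on a compact metric space $X$ is a unital $*$-homomorphism
$$\rho:C(X)\to C(X)\otimes A=C(X,A)$$
such that $(\rho\otimes\mathrm{id})\rho=(\mathrm{id}\otimes\Delta)\rho$ and $(1\otimes A)\rho(C(X))$ has dense linear span. Evaluation at $x\in X$ gives a unital $*$-homomorphism
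$$\rho_x:C(X)\to A,\qquad \rho_x(f)=\rho(f)(x).$$

The action is *faithful* if the elements $\rho_x(f)$ generate $A$. Every action factors through a faithful one, obtained by replacing $A$ with the subalgebra they generate. As in [5], we therefore assume faithfulness.

The definition of an isometric action rests on two standard facts. Neither involves the metric, and both are part of the set-up in [5, 6].

* The Haar state descends to a faithful state on the *reduced* quotient $A_r$. The quotient map is injective on the dense Hopf $*$-subalgebra of $A$ [13].
* A compact quantum group acting faithfully on $X$ is of Kac type [11, Section 3]. That is, $h$ is a trace, and the antipode extends to an involutive $*$-anti-automorphism $\kappa$ of $A_r$.

Write $d_p=d(p,\cdot)$. If $A$ is reduced, the action is *isometric* when
$$\rho_x(d_p)=\kappa\big(\rho_p(d_x)\big)\qquad\text{for all }x,p\in X. \tag{1}$$
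In general, it is isometric when the induced action of $A_r$ is.

It suffices to prove that $A_r$ is commutative. In that case the dense Hopf $*$-subalgebra is commutative, so $A=C(G)$ for a compact group $G$ acting on $X$. Condition (1) then reads $d(x\gamma,p)=d(x,p\gamma^{-1})$ for $\gamma\in G$, so $G$ acts by isometries.

**From now on $A$ is reduced, so $h$ is a faithful trace. We must show that $\rho_x(f)$ and $\rho_y(g)$ commute for all $x,y\in X$ and $f,g\in C(X)$.**

## 3. The proof

Since $C(X)$ is commutative, $\kappa\rho_p$ is a unital $*$-homomorphism. Applying a continuous function $u:\mathbb R\to\mathbb R$ to both sides of (1) gives
$$\rho_x(u\circ d_p)=\kappa\rho_p(u\circ d_x). \tag{2}$$

Let $A\subseteq B(H)$ be the universal representation, in which every state is a vector state. Let $E_x$ be the spectral measure of $\rho_x$, so that
$$\rho_x(f)=\int_X f\,dE_x.$$
One may think of the projection $E_x(S)$ as the event "$x$ is sent into $S$".

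**Lemma 1.** *Let $x,y\in X$, and let $S,T\subseteq X$ be Borel sets with $d(p,q)\ne d(x,y)$ for all $p\in S$ and $q\in T$. Then $E_x(S)E_y(T)=0$.*

*Proof.* Fix $p\in S$ and $q\in T$. Put $\ell=d(p,q)$ and $\varepsilon=\frac13|\ell-d(x,y)|>0$. Choose a continuous function $u$ that equals $1$ near $0$ and vanishes outside $[-\varepsilon,\varepsilon]$, and put $v(t)=u(t-\ell)$.

By the triangle inequality, no point $w$ satisfies both $d(x,w)\le\varepsilon$ and $|d(y,w)-\ell|\le\varepsilon$. Thus $(u\circ d_x)(v\circ d_y)=0$. Applying $\kappa\rho_p$ and using (2), we get
$$\rho_x(u\circ d_p)\,\rho_y(v\circ d_p)=0.$$
Now $u\circ d_p=1$ on an open set $U\ni p$, and $v\circ d_p=1$ on an open set $V\ni q$. Multiplying by $E_x(U)$ on the left and $E_y(V)$ on the right gives $E_x(U)E_y(V)=0$.

This relation passes to Borel subsets and to finite unions in each variable. Suppose $S$ and $T$ are compact. For fixed $p$, cover $T$ by finitely many sets $V$ and intersect the corresponding sets $U$. This gives an open set $U_p\ni p$ with $E_x(U_p)E_y(T)=0$. Finitely many $U_p$ cover $S$, so $E_x(S)E_y(T)=0$. The general case follows by inner regularity of spectral measures. ∎

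Now fix $x\in X$, and for $p\in X$ put
$$H_p=E_x(\{p\})H.$$
On $H_p$, each operator $\rho_x(f)$ acts as the scalar $f(p)$.

**Lemma 2.** *For all $p,y\in X$ and $g\in C(X)$, we have $\rho_y(g)H_p\subseteq H_p$.*

*Proof.* We may assume $r=d(x,y)>0$. Let $\xi\in H_p$, and let $\Sigma_t=\{q:d(p,q)=t\}$. By Lemma 1,
$$\xi=E_w(\Sigma_{d(x,w)})\,\xi\qquad\text{for every }w\in X. \tag{3}$$
A continuous function is a uniform limit of linear combinations of indicator functions of closed sets. By (3) with $w=y$, it is therefore enough to show that $E_y(T)\xi\in H_p$ for every closed $T\subseteq\Sigma_r$.

Let $0<s<r$. Choose $z$ on a segment from $x$ to $y$, with $d(x,z)=s$ and $d(z,y)=r-s$.

Call $m\in\Sigma_s$ and $q\in\Sigma_r$ *aligned* if $d(m,q)=r-s$. In that case any segment from $p$ to $m$, followed by a segment from $m$ to $q$, is a segment. Since $X$ is non-branching, **each $m$ is aligned with at most one $q$.**

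Let $M\subseteq\Sigma_s$ be the compact set of points aligned with some point of $T$. Put $M'=\Sigma_s\setminus M$ and $T'=\Sigma_r\setminus T$. There is no aligned pair in $M'\times T$, by the definition of $M$. There is none in $M\times T'$, by the uniqueness just noted. Since $d(z,y)=r-s$, Lemma 1 gives
$$E_z(M')E_y(T)=0=E_z(M)E_y(T').$$
Thus each of the projections $E_y(T),E_z(M)$ is orthogonal to each of $E_y(T'),E_z(M')$.

By (3), both $E_y(T)\xi+E_y(T')\xi$ and $E_z(M)\xi+E_z(M')\xi$ equal $\xi$. Hence
$$E_y(T)\xi-E_z(M)\xi=E_z(M')\xi-E_y(T')\xi. \tag{4}$$
The two sides of (4) are equal and orthogonal, so they vanish:
$$E_y(T)\xi=E_z(M)\xi. \tag{5}$$

Finally, every point of $\{d_p>2s\}$ is at distance greater than $s=d(x,z)$ from every point of $M$. By (5) and Lemma 1,
$$E_x(\{d_p>2s\})\,E_y(T)\xi=E_x(\{d_p>2s\})\,E_z(M)\xi=0.$$
The vector $E_y(T)\xi$ does not depend on $s$. Letting $s\to0$ shows that $E_x(X\setminus\{p\})$ annihilates it, so it lies in $H_p$. ∎

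The spaces $H_p$ need not span $H$. The trace shows that they nevertheless detect every element of $A$.

**Lemma 3.** *If $c\in A$ annihilates $H_p$ for every $p\in X$, then $c=0$.*

*Proof.* Let $B=\rho_x(C(X))$. Let $K$ be the set of states $\varphi$ of $A$ such that $\varphi(ab)=\varphi(ba)$ for all $a\in A$ and $b\in B$. This set is convex and weak$^*$ compact, and it contains $h$.

Let $\varphi$ be an extreme point of $K$. For $b\in B$ with $0\le b\le1$, the functional
$$\varphi_b(a)=\varphi(ba)=\varphi(b^{1/2}ab^{1/2})$$
is positive. Since $B$ is commutative, it is a nonnegative multiple of an element of $K$. As $\varphi=\varphi_b+\varphi_{1-b}$, extremality gives $\varphi_b=\varphi(b)\varphi$. So $\varphi$ is multiplicative on $B$, and $\varphi\circ\rho_x$ is evaluation at some point $p$.

Write $\varphi=\langle\,\cdot\,\xi,\xi\rangle$ with $\xi\in H$ a unit vector. Then $\langle E_x(\cdot)\xi,\xi\rangle=\delta_p$, so $\xi\in H_p$ and $\varphi(c^*c)=\|c\xi\|^2=0$.

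By the Krein–Milman theorem, every state in $K$ vanishes on $c^*c$. In particular $h(c^*c)=0$, so $c=0$. ∎

**Proof of the Theorem.** On each $H_p$ the operator $\rho_x(f)$ is a scalar, and $\rho_y(g)$ preserves $H_p$ by Lemma 2. So the commutator $[\rho_x(f),\rho_y(g)]$ annihilates every $H_p$, and it is zero by Lemma 3. Since $x,y,f,g$ were arbitrary, $A$ is commutative. ∎

## 4. Complements

### 4.1. Finite orbits

On the way to its main theorem, [5] shows that all orbits are finite when $X$ is a closed connected manifold of negative sectional curvature (of dimension at least $2$, as that hypothesis presupposes).

This follows from the Corollary together with Bochner's theorem [3], which says that a closed Riemannian manifold with negative definite Ricci curvature has a finite isometry group. Indeed, a faithful isometric quantum action on such a manifold is then the action of an ordinary finite group.

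### 4.2. Manifolds with boundary

The manifolds in [5] have no boundary. When a boundary is present, segments can branch along it. The three lemmas still give the rigidity theorem of [6], after a localization.

**Proposition.** *Every isometric action of a compact quantum group on a compact connected Riemannian manifold $X$ with nonempty boundary, equipped with its length metric, is classical.*

*Proof.* We keep the conventions of Sections 2 and 3. The space $X$ is geodesic, being a compact length space. Segments in the interior $X^\circ$ are Riemannian geodesics, so they do not branch.

Lemmas 1 and 3 hold for every compact metric space. The proof of Lemma 2 uses non-branching only for segments of length $d(x,y)$ starting at $p$. Its conclusion therefore holds whenever $d(x,y)<d(p,\partial X)$.

For open $U\subseteq X$, let $A_U$ be the $C^*$-algebra generated by the $\rho_q(C(X))$ with $q\in U$. Fix $o\in X^\circ$ and $0<\varepsilon<d(o,\partial X)/10$, and let $U$ be the open ball $B(o,\varepsilon)$.

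*Step 1: $A_U$ is commutative.* Let $f,g\in C(X)$ vanish outside $B(o,2\varepsilon)$. Let $x,y\in X$ be arbitrary, and put $r=d(x,y)$ and $c=[\rho_x(f),\rho_y(g)]$. If $r\ge4\varepsilon$, then $c=0$ by Lemma 1. Suppose $r<4\varepsilon$, and let $p\in X$.

* If $d(o,p)<6\varepsilon$, then $r<d(p,\partial X)$, so $cH_p=0$ by Lemma 2.
* If $d(o,p)\ge6\varepsilon$, then $f(p)=0$ and $g$ vanishes on the sphere of radius $r$ about $p$. By (3), both $\rho_x(f)$ and $\rho_y(g)$ annihilate $H_p$.

So $c=0$ by Lemma 3.

Now take $f=u\circ d_q$ and $g=u\circ d_{q'}$, where $q,q'\in U$ and $u(t)=\max(\varepsilon-t,0)$. Applying $\kappa$ and (2), we see that $\rho_q(u\circ d_x)$ commutes with $\rho_{q'}(u\circ d_y)$ for all $x,y$. The functions $u\circ d_x$ separate points, so together with $1$ they generate $C(X)$. Hence $A_U$ is commutative.

*Step 2: $A_V=A_U$ for every smaller open ball $V$ centred at $o$.* A character $\chi$ of $A_U$ determines, and is determined by, the map $\theta:U\to X$ given by $\chi(\rho_q(f))=f(\theta(q))$.

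This map preserves distances. Otherwise Lemma 1 would give $q,q'\in U$ and bump functions with $f(\theta(q))=g(\theta(q'))=1$ and $\rho_q(f)\rho_{q'}(g)=0$. Applying $\chi$ would give $1=0$.

By invariance of domain, $\theta(U)\subseteq X^\circ$. A segment from $o$ to a point of $U$ stays in $U$. Its image under $\theta$ is a segment in $X^\circ$, and so is determined by any initial piece. Thus $\theta$ is determined by $\theta|_V$, and $A_V$ separates the characters of $A_U$. By the Stone–Weierstrass theorem, $A_V=A_U$.

*Step 3: conclusion.* By Step 2, the commutative algebra $A(o):=A_U$ does not depend on $\varepsilon$, and it lies in $A_W$ for every open $W\ni o$. If $o'$ is close enough to $o$, the same $\varepsilon$ is admissible at $o'$, and each of $o,o'$ lies in the $\varepsilon$-ball about the other. Hence $A(o)=A(o')$.

Since $X^\circ$ is connected, $A(o)$ does not depend on $o$. It therefore contains $\rho_q(f)$ for all $q\in X^\circ$ and $f\in C(X)$. Since $X^\circ$ is dense and $q\mapsto\rho_q(f)$ is norm continuous, $A=A(o)$ is commutative. ∎
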